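# A short proof of the multiplicative 1-2-3 theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bensmail, Hocquard, Lajou and Sopena proved that the edges of every 4-chromatic graph can be labelled with 1, 2, 3 so that adjacent vertices have different products of incident labels. They later extended this to all graphs without isolated edges. We give a short, self-contained proof of the general theorem, and hence of the 4-chromatic case. It consists of a graph search with two rules, a pigeonhole argument, and a correction around a single vertex.

## 1. Introduction

Graphs are finite and simple. Given a labelling of the edges, the *product* of a vertex is the product of the labels on its incident edges. A *conflict* is an edge whose two ends have the same product.

**Theorem.** *Every graph with no component isomorphic to $K_2$ has an edge labelling with labels in $\{1,2,3\}$ and no conflict.*

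In particular, this holds for 4-chromatic graphs, which is the main theorem of [1, Theorem 2.1]. (A component $K_2$ is a conflict under every labelling, so its exclusion is necessary, and is understood in [1].) Giving such components the label 1 also yields the second theorem of that paper [1, Theorem 3.1]: every graph has a labelling with 1, 2, 3 whose conflicts form a matching on vertices of product 1.

### Previous work

The Theorem was conjectured by Skowronek-Kaziów [7]. She proved it for 3-colourable graphs, and showed that the labels $1,2,3,4$ suffice in general. Vučković [8] proved the weaker statement with multisets in place of products. Building on his method, Bensmail, Hocquard, Lajou and Sopena proved the 4-chromatic case [1] and then the full Theorem [2]. These are the only earlier proofs of the 4-chromatic case that I know. The version for sums was proved by Keusch [5].

Both [1] and [2] start from a proper colouring $V_1,V_2,\dots$ and prescribe a type of product for each class. Conflicts may then remain throughout $G[V_1\cup V_2]$, and most of the work goes into removing them. In [1] this takes a parity lemma, three cases and two further relabelling procedures. In [2] it takes an extremal colouring that is modified during the labelling, the parity lemma, and a longer case analysis.

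### What is new

The contribution is the proof. It covers all graphs and is shorter than the proof in [1] of the 4-chromatic case alone. It uses no proper colouring, no parity argument and no external result.

The main new ingredient is the search in Step 1. It builds an independent set $A$ and, as it goes, reserves an edge labelled 2 for every vertex of $A$ but the first. As a result, all conflicts left for the final repair meet one vertex.

The following ideas are borrowed, and are proved here in the form needed. Step 2 adapts Kalkowski's algorithm [4], with edges to an independent set playing the role of vertex weights, as in Bensmail and Przybyło [3] and Przybyło [6]. Growing an independent set along a search, and sorting the neighbours of an exceptional vertex, are devices also used by Keusch [5].

## 2. Proof of the Theorem

We may assume that $G$ is connected and has at least three vertices. Fix a vertex $r$ of minimum degree. Write $d_i(v)$ for the current number of edges at $v$ labelled $i$, so that the product of $v$ is $2^{d_2(v)}3^{d_3(v)}$. Initially every edge has label 1.

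### Step 1. The search

We place vertices one at a time in two disjoint sets $A$ and $B$, starting with $A=\{r\}$ and $B=\varnothing$. The words *earlier* and *later* refer to the order of placement. Apply the following rules for as long as possible, using (b) only when (a) does not apply.

* **(a)** Take an unplaced vertex $v$ with a neighbour in $B$. Call its earliest neighbour $u$ in $B$ the *parent* of $v$. If $v$ has no neighbour in $A$, place $v$ in $A$ and label $uv$ with 2. Otherwise place $v$ in $B$ and label $uv$ with 3.

* **(b)** Take adjacent unplaced vertices $u,v$ such that $v$ has a neighbour in $A$. Place $u$ and then $v$ in $B$, and label $uv$ with 3. Call $u$ a *leader* and the *parent* of $v$.

The edges labelled by these rules are the *parent edges*. Their labels will never change again. Let $C$ be the set of vertices left unplaced. We record four facts.

**(1)** *Every vertex of $B$ lies on a parent edge labelled 3. Every vertex of $A\setminus\{r\}$ lies on a parent edge labelled 2.*

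This is immediate from the rules.

**(2)** *The set $A$ is independent, and every neighbour of a vertex of $C$ lies in $A$.*

The first assertion is clear from (a). Since neither rule applies at the end, a vertex of $C$ has no neighbour in $B$, and if it has a neighbour in $A$ then it has none in $C$. As $G$ is connected, every component of $G[C]$ contains a vertex with a neighbour in $A$, and so is a single vertex.

**(3)** *A leader is the parent of all its neighbours in $B$.*

Just before a leader $u$ is placed, no unplaced vertex, including $u$, has a neighbour in $B$. So every neighbour of $u$ in $B$ is later than $u$, and has $u$ as its earliest neighbour in $B$.

**(4)** *Every non-leader $v\in B$ has an edge $e_v$ to $A$ that is not a parent edge.*

Under either rule, $v$ has an earlier neighbour in $A$. Fix an edge $e_v$ to such a neighbour. It is not a parent edge, because the earlier end of a parent edge lies in $B$.

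### Step 2. Removing the conflicts inside $B$

Put $f(v)=d_2(v)-d_3(v)$. Vertices with different values of $f$ have different products.

We treat the non-leaders of $B$ from earliest to latest. Let $v$ be the current one, and suppose it has $k$ earlier neighbours in $B$. One of these is its parent. By (3), each of the other $k-1$ is a non-leader $u$, so $e_u$ is defined. We allow the following $k$ moves.

* Change $e_v$ from 1 to 2.
* For each of those $k-1$ neighbours $u$, there is one move:
  * if $e_u$ has label 1, change $e_u$ to 2 and change $uv$ from 1 to 3;
  * if $e_u$ has label 2, change $e_u$ to 1 and change $uv$ from 1 to 2.

These moves are available. Indeed, $e_v$ and these edges $uv$ are not parent edges and are not touched before the turn of $v$, so they still have label 1. Also, each $e_u$ only ever has label 1 or 2.

The moves use pairwise disjoint sets of edges. Each changes $f(v)$ by $\pm1$ and leaves $f$ unchanged on $B\setminus\{v\}$. If $j$ of them increase $f(v)$, then by making a suitable subset of the moves we can change $f(v)$ by any of the $k+1$ integers from $j-k$ to $j$. Choose a subset that makes $f(v)$ different from the values of $f$ at its $k$ earlier neighbours in $B$. Later turns change none of these values.

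By (3), the later end of every edge inside $B$ is a non-leader. So after the last turn there is no conflict inside $B$.

There is no conflict between $A$ and $B$ either. Products in $B$ are divisible by 3, by (1). Products in $A$ are not, because every edge labelled 3 has both ends in $B$.

### Step 3. Removing the conflicts at $r$

By (2), only the edges between $A$ and $C$ remain to be considered. They all still have label 1. We will change some of them to 2, which does not affect the conclusions of Step 2. It suffices to make $d_2$ differ across every edge between $A$ and $C$.

At present $d_2=0$ on $C$, and $d_2\ge1$ on $A\setminus\{r\}$ by (1). If $d_2(r)\ge1$ we are done, so assume $d_2(r)=0$. For $x\in A$, let $p(x)$ denote the present value of $d_2(x)$.

Let $Y$ be the set of neighbours of $r$ in $C$. Each $y\in Y$ has degree at least 2, since $r$ has minimum degree and $G\neq K_2$. For each $y\in Y$, list its neighbours as $x_1,\dots,x_m$ so that
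$$0=p(x_1)<p(x_2)\le\dots\le p(x_m).$$
The list depends on $y$, but always $x_1=r$.

**Case 1: for every $y\in Y$, we have $p(x_i)\ge i-1$ for all $i$.**

For each $y\in Y$, give its edge $yx_2$ the label 2. Then $d_2(y)=1$, while $d_2(r)=0$ and every other neighbour of $y$ has $d_2\ge2$. The vertices of $C\setminus Y$ still have $d_2=0$, and all their neighbours have $d_2\ge1$. No conflict remains.

**Case 2: for some $y\in Y$ there is an index $t$ with $p(x_t)\le t-2$.**

Fix one such $y$ and take $t$ as large as possible. Then $t\ge3$, since $p(x_1)=0$ and $p(x_2)\ge1$. Give the label 2 to the $t$ edges
$$yx_1,\ \dots,\ yx_{t-1}\quad\text{and}\quad yx_{\min(t+1,\,m)}.$$
Now $d_2(y)=t$. By the maximality of $t$, we have $p(x_i)\ge i-1$ for $i>t$. Hence the neighbours $x_i$ of $y$ satisfy
$$
\begin{aligned}
d_2(x_i)&\le p(x_t)+1\le t-1 &&\text{if } i\le t,\\
d_2(x_i)&= p(x_i)+1\ge t+1 &&\text{if } i=t+1,\\
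d_2(x_i)&= p(x_i)\ge t+1 &&\text{if } i\ge t+2.
\end{aligned}
$$
So $y$ is in no conflict. Since $yr$ now has label 2, every vertex of $A$ has $d_2\ge1$, while every vertex of $C\setminus\{y\}$ has $d_2=0$. No conflict remains. $\qquad\blacksquare$
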